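# Classification of Regular q-Shock Solitons

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all bounded regular solutions of the Nalci–Pashaev q-Burgers equation, with base $q>1$, that exist for all times. They are the constants and a two-parameter family of static q-shocks, whose amplitude ratio lies in an explicit interval. The proof rests on a necessary and sufficient condition for solvability of the initial value problem and on a sharp bound for the time at which a non-static solution acquires a pole. It follows that no non-static multi-shock soliton with real wave numbers is regular at all times, for any positive base $q\ne1$. We also describe multi-shocks at large positive time, and we prove the self-similarity of the static shocks, with a limit profile given by a Jacobi elliptic function.

## 1 Introduction

The classical Burgers equation has many bounded solutions that exist for all real times. Through the Cole–Hopf transformation they correspond to compactly supported probability measures, and they include travelling and merging shocks (see [3, Proposition 5.1] and the earlier work credited there).

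Nalci and Pashaev [1] introduced a q-Burgers equation with Jackson derivatives in both space and time. They gave a formal operator solution of the initial value problem, constructed multi-shock solitons, and found the regular static shock $\tanh_q x$, whose plots look self-similar. They left open how to choose the wave numbers so that a multi-shock is regular at all times, and suggested avoiding powers of $q$. In [2] they remarked, without proof, that the solitons of [1] become singular in finite time, and they passed to an equation with the ordinary time derivative.

Here we treat the equation of [1] without assuming any special form of the solution.

- Theorem 1 characterizes the initial data that admit a bounded solution, and proves uniqueness.
- Theorem 2 gives the sharp backward life span of non-static solutions.
- Theorem 3, the main result, lists all bounded solutions that exist for all times, or only for all $t\le0$. Every one of them is static.

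Theorem 2 and Proposition 10 answer the question of [1] in the negative for every base.

The tools are classical: the Phragmén–Lindelöf principle [5], multiplier sequences [6], Richardson extrapolation and Bernstein's polynomial inequality. The relation between q-exponential growth and Taylor coefficients goes back to Ramis [7], and large-argument asymptotics of q-exponentials can be found in [8]. Convergence of formal solutions, for equations with a Jackson derivative in time and an ordinary derivative in space, is studied in [9].

## 2 q-Exponential Function

Except in Section 7 the base is $q>1$. The letter $C$ denotes positive constants that may change from line to line. As in [4], we write
$$[n]=\frac{q^n-1}{q-1},\qquad [n]!=[1]\cdots[n],\qquad D\psi(x)=\frac{\psi(qx)-\psi(x)}{(q-1)x},$$
and $D_t$ is the same operator in $t$. We have $q^{n(n-1)/2}\le[n]!\le q^{n(n+1)/2}(q-1)^{-n}$ and
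$$D^2\psi(x)=\frac{\psi(q^2x)-(1+q)\psi(qx)+q\psi(x)}{q(q-1)^2x^2}.\tag{1}$$

Jackson's exponential is the entire function of order zero
$$e_q(z)=\sum_{n\ge0}\frac{z^n}{[n]!}=\prod_{j\ge1}\bigl(1+(q-1)q^{-j}z\bigr),\qquad e_q(qz)=(1+(q-1)z)\,e_q(z).\tag{2}$$
The product shows that $e_q(ax)/e_q(bx)\to0$ as $x\to+\infty$ when $0\le a<b$. Also, there is $\gamma=\gamma(q)>0$ such that
$$|e_q(z)|\ge\gamma\, e_q(|z|)\quad\text{if }\operatorname{Re}z\ge0\ \text{ or }\ (q-1)|z|\in q^{\mathbb Z+1/2}.\tag{3}$$
To see this, put $y_j=(q-1)q^{-j}|z|$ and $\eta_j=\min(y_j,1/y_j)$, so that $\sum\eta_j\le 2q/(q-1)$. The $j$-th factor of $e_q(|z|)$ is $\max(1,y_j)(1+\eta_j)$. The modulus of the $j$-th factor of $e_q(z)$ is at least $\max(1,y_j)$ in the first case. In the second case it is at least $\max(1,y_j)(1-\eta_j)$, with $\eta_j\le q^{-1/2}$.

The Jackson integral $J\psi(x)=(q-1)x\sum_{i\ge1}q^{-i}\psi(q^{-i}x)$ satisfies $J^n1=x^n/[n]!$. If $\psi,D\psi,\dots,D^N\psi$ are continuous, telescoping gives the q-Taylor formula
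$$\psi(x)=\sum_{n<N}D^n\psi(0)\frac{x^n}{[n]!}+J^ND^N\psi(x),\qquad |J^ND^N\psi(x)|\le\frac{|x|^N}{[N]!}\sup_{[0,x]}|D^N\psi|.\tag{4}$$

Let $\mathcal E$ be the space of entire functions
$$f(x)=\sum_{n\ge0}\mu_n\frac{x^n}{[n]!}\qquad\text{with}\qquad R(f):=\limsup|\mu_n|^{1/n}<\infty .$$
We call $R(f)$ the *type* of $f$. For $K>R(f)$ we have $|f(z)|\le Ce_q(K|z|)$, so $f$ has order zero.

**Proposition 1.** *Let $f$ be entire of order less than one, with $|f(x)|\le Ce_q(K|x|)$ on $\mathbb R$ for some $K>0$. Then $f\in\mathcal E$ and $R(f)\le K$.*

**Proof.** By (3), $f(z)/e_q(-iKz)$ is holomorphic and of order less than one in the upper half-plane, and it is bounded on $\mathbb R$. By the Phragmén–Lindelöf principle it is bounded. The lower half-plane is treated with $e_q(iKz)$. Hence $|f(z)|\le Ce_q(K|z|)$ on $\mathbb C$. On the circle $(q-1)K|z|=q^n$ the right side is at most $Cq^{n(n-1)/2}$, and Cauchy's estimate gives $|\mu_n|\le CK^n$. ∎

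**Proposition 2.** *Suppose that $|\psi|\le w$ and $w(qx)\le(1+(q-1)K|x|)w(x)$ for real $|x|\ge\delta>0$. Then $|D^n\psi|\le K_\delta^nw$ there, where $K_\delta=K+2/((q-1)\delta)$.*

**Proof.** We have $|D\psi(x)|\le(w(qx)+w(x))/((q-1)|x|)\le K_\delta w(x)$. Now iterate. ∎

**Proposition 3.** *Let $\psi\in\mathcal E$ be real and not identically zero, and let $D\psi/\psi$ have no real pole. If $\psi$ has a real zero, then $\psi$ changes sign, and for some real $k\neq0$*
$$\psi(x)=\sum_{j=0}^Nc_j\,e_q(q^jkx).\tag{5}$$

**Proof.** Let $\psi(x_0)=0$. Then $x_0\ne0$, since a zero at the origin gives a pole of $D\psi/\psi$. As $\psi(qx)/\psi(x)$ has no real pole, $\psi(q^jx_0)=0$ for all $j\ge0$. These points are exactly the zeros of $e_q(kx)$ with $k=-q/((q-1)x_0)$, and those zeros are simple. So $P=\psi/e_q(kx)$ is entire.

Choose an integer $d\ge0$ with $q^d|k|>R(\psi)$. By (2) and (3), $P(z)=O(|z|^d)$ on a sequence of circles tending to infinity. Thus $P$ is a polynomial, and $\psi$ changes sign. Finally,
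$$e_q(q^jkx)=e_q(kx)\prod_{i=0}^{j-1}\bigl(1+(q-1)q^ikx\bigr),\tag{6}$$
and the products in (6) form a basis of the polynomials. ∎

## 3 q-Kampe de Feriet Polynomials

The polynomials of [1], with viscosity $\nu=1$, are
$$H_n(x,t)=[n]!\sum_{0\le m\le n/2}\frac{t^mx^{n-2m}}{[m]!\,[n-2m]!}.$$

**Proposition 4.** *The polynomial $H_n(x,-1)$ has $n$ simple real zeros.*

**Proof.** We use the following theorem of Pólya and Schur [6]. If $\sum\gamma_nz^n/n!=\prod(1+a_jz)$ with $a_j>0$ and $\sum a_j<\infty$, then the map $\Gamma:z^n\mapsto\gamma_nz^n$ preserves the class of real polynomials with only real zeros. By (2) this applies to $\gamma_n=n!/[n]!$.

This $\Gamma$ is a linear automorphism of the polynomials of degree at most $d$, and hence an open map. Polynomials with $d$ simple real zeros form an open set, while a multiple real zero can be perturbed into non-real zeros. So $\Gamma$ also preserves the property of having $d$ simple real zeros.

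Apply $\Gamma$ to the rescaled Hermite polynomial $\sum(-1)^mx^{n-2m}/(m!(n-2m)!)$. The result is $x^np(x^{-2})$, where $p(s)=\sum(-s)^m/(m!\,[n-2m]!)$. So all zeros of $p$ are simple and positive. The zeros of $\Gamma p$ are then simple and real, and they are positive because the coefficients alternate. It remains to note that $H_n(x,-1)=[n]!\,x^n(\Gamma p)(x^{-2})$. ∎

## 4 q-Heat Equation and Evolution Operator

The operator $D$ shifts the coefficients $\mu_n$. Hence $S(D)f$ is defined for every power series $S$ with radius of convergence greater than $R(f)$. The map $S\mapsto S(D)$ is multiplicative, and $R(S(D)f)\le R(f)$. If $S$ has no zeros in $|z|\le R(f)$, then $(1/S)(D)$ inverts $S(D)$ and the type is preserved.

In particular, for $f\in\mathcal E$ the evolution operator $U(t)=e_q(tD^2)$ of [1] gives an entire function
$$\phi(x,t)=U(t)f(x)=\sum_{n,m\ge0}\mu_{n+2m}\frac{x^nt^m}{[n]!\,[m]!}=\sum_{n\ge0}\frac{\mu_n}{[n]!}H_n(x,t).\tag{7}$$
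It satisfies $|\phi|\le Ce_q(K|x|)e_q(K^2|t|)$ for $K>R(f)$, and it solves the q-heat equation
$$D_t\phi=D^2\phi,\qquad\text{that is,}\qquad\phi(\cdot,qt)=(1+(q-1)tD^2)\,\phi(\cdot,t).\tag{8}$$

The next statement is a converse in which no smoothness is assumed.

**Proposition 5.** *Let $I$ be the closed segment between $0$ and $\tau\ne0$. Let $\phi$, $D\phi$, $D^2\phi$ be continuous on $\mathbb R\times I$, let (8) hold whenever $qt\in I$, and let $|\phi|\le Ce_q(K|x|)$. Then $f=\phi(\cdot,0)$ belongs to $\mathcal E$, and $\phi=U(t)f$.*

**Proof.** By Proposition 2, $|D^{2m}\phi|\le CK_\delta^{2m}e_q(K|x|)$ for $|x|\ge\delta$. Formula (4) in the variable $t$ therefore gives
$$\phi(x,t)=\sum_{m\ge0}\frac{t^m}{[m]!}D^{2m}f(x),\qquad x\ne0,\ t\in I.\tag{9}$$
It suffices to prove that $f\in\mathcal E$, which we do by approximating $f$ with polynomials.

Fix $n\ge1$. Put $t_j=\tau q^{-2n-j}$ for $0\le j\le n$, and define weights $w_j$ by
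$$\sum_{j=0}^nw_jz^j=\prod_{i=1}^n\frac{1-q^iz}{1-q^i}.$$
Then $\sum w_j=1$ and $\sum w_jt_j^m=0$ for $1\le m\le n$. Moreover $\sum|w_j|\le\prod_{i\ge1}\frac{q^i+1}{q^i-1}$, which is finite and independent of $n$. Substituting (9), we get for $|x|\ge\delta$
$$\Bigl|f(x)-\sum_jw_j\phi(x,t_j)\Bigr|\le Cq^{-2n^2}e_q(K_\delta^2|\tau|)\,e_q(K|x|).\tag{10}$$

Since $q^{2n}t_j\in I$, at time $t_j$ we have $D^{2m}\phi=D_t^m\phi$ and $D^{2m+1}\phi=D_t^mD\phi$ for $m\le2n$. These functions are continuous in $x$, also at $x=0$. Each application of $D_t$ costs at most a factor $2/((q-1)|t_j|)$, so
$$|D^{4n}\phi(x,t_j)|\le C\Bigl(\frac{2q^{3n}}{(q-1)|\tau|}\Bigr)^{2n}e_q(K|x|).$$
Now $[4n]!\ge q^{8n^2-2n}$. By (4), $\phi(\cdot,t_j)$ therefore differs from a polynomial of degree less than $4n$ by at most $C^n|x|^{4n}q^{-2n^2}e_q(K|x|)$.

Together with (10), this yields polynomials $p_n$ of degree less than $4n$ with the following property. On each compact subset of $\mathbb R\setminus\{0\}$ we have $|f-p_n|\le C^nq^{-2n^2}$, with $C$ depending on the subset.

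By Bernstein's inequality, a polynomial of degree $d$ bounded by $1$ on $[1,2]$ is bounded by $(C(1+|z|))^d$ on $\mathbb C$. Hence
$$|p_{n+1}(z)-p_n(z)|\le C^n(1+|z|)^{4n+4}q^{-2n^2}.$$
So $p_n$ converges to an entire function of order zero. This function equals $f$ on $\mathbb R\setminus\{0\}$, and also at $0$ by continuity. Proposition 1 completes the proof. ∎

## 5 q-Burgers' Type Equation

A positive viscosity can be scaled to $\nu=1$. The equation of [1] is then
$$\begin{aligned}D_tu-D^2u={}&\tfrac12\bigl[u(x,qt)\,Du-u\,(Du)(qx,t)\bigr]-\tfrac12D\bigl(u(qx,t)\,u\bigr)\\&+\tfrac14\bigl[u(q^2x,t)-u(x,qt)\bigr]u(qx,t)\,u,\end{aligned}\tag{11}$$
where omitted arguments are $(x,t)$.

Let $I$ be a non-degenerate interval containing $0$. A *regular solution* on $\mathbb R\times I$ is a continuous real function $u$ such that $Du$ extends continuously to $x=0$ and (11) holds whenever $xt\ne0$ and $qt\in I$. Every $C^1$ solution is regular. We say that $u$ is *bounded near $t=0$* if it is bounded on $\mathbb R\times(I\cap[-\varepsilon,\varepsilon])$ for some $\varepsilon>0$.

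Put
$$v=-u/2,\qquad W=Dv+v(qx,t)\,v,\qquad A=1+(q-1)xv,\qquad B=1+(q-1)tW.$$
Then (11) reads $D_tv=DW+W(qx,t)\,v-W\,v(x,qt)$. After multiplication by $(q-1)^2xt$ this becomes
$$A(x,qt)\,B(x,t)=B(qx,t)\,A(x,t).\tag{12}$$
If $\phi$ solves (8) and $v=D\phi/\phi$, then $A=\phi(qx,t)/\phi$ and $B=\phi(x,qt)/\phi$, so (12) holds. This is the q-Cole–Hopf transformation of [1]. It produces every regular solution.

**Proposition 6.** *If $u$ is a regular solution on $\mathbb R\times I$, then*
$$\phi(x,t)=\prod_{j\ge1}A(q^{-j}x,t)\,B(0,q^{-j}t)\tag{13}$$
*is continuous, solves (8), and satisfies $D\phi=v\phi$ and $D^2\phi=W\phi$.*

**Proof.** The product converges locally uniformly, and $\phi(qx,t)=A\phi$. Thus $D\phi=v\phi$, and the q-Leibniz rule gives $D^2\phi=W\phi$. Iterating (12), we obtain
$$B(x,t)\prod_{j=1}^nA(q^{-j}x,t)=B(q^{-n}x,t)\prod_{j=1}^nA(q^{-j}x,qt).$$
Let $n\to\infty$ and multiply by $\prod_{j\ge1}B(0,q^{-j}t)$. This gives $B\phi=\phi(x,qt)$, that is, $D_t\phi=W\phi$. ∎

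### 5.1 Initial Value Problem

**Theorem 1.** *Let $F$ be a bounded continuous real function on $\mathbb R$, and put*
$$f(x)=\prod_{j\ge1}\Bigl(1-\tfrac12(q-1)q^{-j}x\,F(q^{-j}x)\Bigr).$$

*(a) If a regular solution on $\mathbb R\times I$ is bounded near $t=0$ and $u(\cdot,0)=F$, then $f\in\mathcal E$ and*
$$u=-2\,\frac{D\,U(t)f}{U(t)f}\tag{14}$$
*wherever the denominator is nonzero. In particular, such a solution is unique.*

*(b) If $f\in\mathcal E$, then (14) defines a bounded regular solution with initial value $F$ on some strip $|t|\le\tau$.*

**Proof.** (a) The function (13) satisfies $\phi(\cdot,0)=f$. If $|v|\le K$ near $t=0$, then $|\phi|\le Ce_q(K|x|)$ there. Proposition 5 gives $f\in\mathcal E$ and $\phi=U(t)f$ for small $|t|$, and (8) extends this identity to all of $I$. The zero set of $U(t)f$ is nowhere dense, so (14) determines the continuous function $u$.

(b) We have $Df=-Ff/2$. Choose $\delta$ with $f\ge1/2$ on $[-\delta,\delta]$. Apply Proposition 2 with $w=|f|$ outside this interval, and use $f\in\mathcal E$ inside it. This gives $|D^nf|\le CL^n|f|$ on $\mathbb R$ for some $L$. So the meromorphic functions $G_n=D^nf/f$ are continuous on $\mathbb R$ and bounded there by $CL^n$. Formula (14) becomes
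$$v=\sum_m\frac{t^m}{[m]!}G_{2m+1}\Big/\sum_m\frac{t^m}{[m]!}G_{2m}.$$
Since $G_0=1$, the denominator is at least $1/2$ for small $|t|$. Hence $v$ is bounded and continuous, and it is analytic near $x=0$. Identity (12) holds on a dense set, and therefore everywhere. ∎

The condition is restrictive, because $F=-2Df/f$ must be a quotient of entire functions of order zero. For example, there is no bounded solution, however short the time interval, for a nonzero compactly supported $F$. The same is true of the classical shock $F=-2\tanh x$, whose complex poles are too dense.

## 6 q-Shock Soliton Solutions

### 6.1 Static Shocks and Self-Similarity

With $y=(q-1)x$, put
$$r(x)=\frac{e_q(-x)}{e_q(x)}=\prod_{j\ge1}\frac{1-q^{-j}y}{1+q^{-j}y},\qquad\rho=\max_{q\le y\le q^2}|r(x)|.$$
For $x\ge0$ we have $|r|\le1$ and $|r(qx)|\le|r(x)|$. Also $r\ge0$ for $0\le y\le q$, and $r\le0$ for $q\le y\le q^2$. Hence $\min_{x\ge0}r=-\rho$. The first factor of the product shows that $0<\rho\le(q-1)/(q+1)$.

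Consider $\psi(x)=a\,e_q(kx)+b\,e_q(-kx)$, where $k>0$ and $a,b$ are real and not both zero. If $ab=0$, then $\psi$ changes sign. If $ab<0$, it changes sign too, as we see by evaluating it at the zeros of each term. If $c=b/a>0$, then $\psi/a=e_q(kx)(1+c\,r(kx))$ for $x\ge0$, and there is a symmetric formula for $x\le0$. Therefore:

- if $\rho<c<1/\rho$, then $|\psi(x)|\ge\delta\,e_q(k|x|)$ on $\mathbb R$ for some $\delta>0$;
- if $c=\rho$ or $c=1/\rho$, then $\psi$ has a real zero;
- in all other cases $\psi$ changes sign.

It follows that the static shocks
$$u_{k,c}(x)=-2k\,\frac{e_q(kx)-c\,e_q(-kx)}{e_q(kx)+c\,e_q(-kx)},\qquad k>0,\quad\rho<c<1/\rho,\tag{15}$$
are bounded and real analytic. They solve (11), since $W=k^2$ for them. The shock found in [1] is $u_{1,1}$.

**Proposition 7.** *Let $f\in\mathcal E$ be a real eigenfunction of $D^2$ such that $Df/f$ has no real pole. Then $-2Df/f$ is a constant or one of the shocks (15).*

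**Proof.** Let $D^2f=\lambda f$. If $f$ has a real zero, it has the form (5). Only one term can occur, so $Df/f$ is constant. Otherwise we may assume $f>0$.

If $\lambda=0$, then $f$ is linear and positive, hence constant. If $\lambda<0$, then (1) gives
$$f(q^2x)+\bigl(q+q(q-1)^2|\lambda|x^2\bigr)f(x)=(1+q)f(qx).$$
This makes $f(qx)/f(x)$ both bounded by $1+q$ and unbounded, which is impossible. If $\lambda=k^2>0$, then $f=a\,e_q(kx)+b\,e_q(-kx)$, and the list above applies. ∎

To describe the tails of (15), define
$$\Theta(y)=\prod_{j\ge1}\frac{1-q^{-j}y}{1+q^{-j}y}\ \prod_{j\ge0}\frac{y-q^{-j}}{y+q^{-j}}.$$

**Proposition 8.** *Let $\sigma\in(0,1)$ be the elliptic modulus whose complete integrals satisfy $\mathbf K'/\mathbf K=2\pi/\ln q$. Then $\Theta(y)=\sqrt\sigma\,\operatorname{sn}(2\mathbf K\log_qy,\sigma)$, and as $x\to+\infty$*
$$u_{k,c}(x)=-2k\,\frac{1-c\,\Theta((q-1)kx)}{1+c\,\Theta((q-1)kx)}+O(1/x).$$

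**Proof.** The products give $\Theta(qy)=-\Theta(y)$ and $\Theta(-y)=1/\Theta(y)$. As a function of $\ln y$, $\Theta$ thus has periods $2\ln q$ and $2\pi i$. It has simple zeros on $\mathbb Z\ln q+2\pi i\mathbb Z$, and simple poles on the translate of this lattice by $\pi i$. The stated sn function has the same periods, zeros and poles, so the two are proportional. The constant is fixed by the identity $\operatorname{sn}(z+i\mathbf K')\operatorname{sn}z=1/\sigma$ and by $\Theta>0$ on $(1,q)$.

The second product in $\Theta$ is $1+O(1/y)$, so $r(x)=\Theta(y)+O(1/y)$. In particular $\Theta\ge-\rho$ for $y>0$, and the denominator stays away from zero. ∎

The other tail follows from $u_{k,c}(-x)=-u_{k,1/c}(x)$. The limit profile is invariant under $x\mapsto q^2x$. For the base $q=10$ used in [2], this is the factor $100$ between the similar-looking plots of [1, 2].

### 6.2 Life Span of Non-Static Solutions

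**Theorem 2.** *Let $f\in\mathcal E$ be real, nonzero, and not an eigenfunction of $D^2$. Put $\phi=U(t)f$, $R=R(f)$ and*
$$T=\frac{q}{(q-1)R^2}\in(0,\infty].$$
*Let $I=(-T',0]$, where $T'>T$ is arbitrary if $R>0$, and $T'=\infty$ if $R=0$. Then there is $t\in I$ such that $\phi(\cdot,t)\not\equiv0$ and $D\phi/\phi$ has a real pole at time $t$.*

**Proof.** If $R>0$ we may assume $T'<qT$. For $-T<t\le0$ the function $e_q(tz^2)$ has no zeros in $|z|\le R$. So $U(t)$ is invertible on functions of type at most $R$, and it preserves their type. For every $t\in I$ we have $t/q>-T$ and
$$\phi(\cdot,t)=U(t/q)\bigl(1+(1-q^{-1})tD^2\bigr)f.\tag{16}$$
Since $f$ is not an eigenfunction, $\phi(\cdot,t)\not\equiv0$ for all $t\in I$. Suppose that there is no real pole at any $t\in I$.

*Case 1: $\phi$ has a zero in $\mathbb R\times I$.* By Proposition 3, $\phi(\cdot,t)$ changes sign for some $t$, and hence for all $t$ in a subinterval of $I$. For each such $t$ it has the form (5). It is therefore annihilated by $Q_t(D)$, where $Q_t(z)=\prod_{j=0}^{N_t}(z-q^jk_t)$. By (16),
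$$\bigl(1+(1-q^{-1})tD^2\bigr)Q_t(D)f=0.$$
So there is a minimal polynomial $\Pi$ with $\Pi(D)f=0$. For all but finitely many $t$ it is coprime to $1+(1-q^{-1})tz^2$, and then it divides $Q_t$.

Thus $f$ itself has the form (5). After relabelling, $c_0c_N\ne0$, $N\ge1$ and $R=q^N|k|>0$. By (6), $\phi=e_q(kx)P(x,t)$, where
$$P(x,t)=\sum_{j=0}^Nc_j\,e_q(q^{2j}k^2t)\prod_{i=0}^{j-1}\bigl(1+(q-1)q^ikx\bigr),\tag{17}$$
and
$$\frac{\phi(qx,t)}{\phi(x,t)}=(1+(q-1)kx)\,\frac{P(qx,t)}{P(x,t)}.\tag{18}$$

The coefficient of $x^N$ in $P$ is a nonzero multiple of $e_q(R^2t)$, which changes sign at $t=-T$. Since $P(\cdot,-T)\not\equiv0$, we can choose $X>1/((q-1)|k|)$ with $P(X,-T)\ne0$. For $t$ close to $-T$, on the appropriate side, $P(X,t)$ and the leading coefficient have opposite signs. Then $P(\cdot,t)$ has a zero greater than $X$. Its largest real zero is a pole of (18), which is a contradiction.

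In the remaining cases we may assume that $\phi>0$ on $\mathbb R\times I$.

*Case 2: $\phi>0$ and $R>0$.* Choose $t$ with $-T'<qt<-T$. Put $\psi=\phi(\cdot,t)$ and $\kappa=((q-1)|t|)^{-1/2}$. Then $\kappa<R$. Also $t>-T$, so $R(\psi)=R$.

By (8), the inequality $\phi(\cdot,qt)>0$ means that $D^2\psi<\kappa^2\psi$. The operator $J^2$ preserves pointwise inequalities on $\mathbb R$, so (4) gives
$$\psi(x)\le\psi(0)+D\psi(0)\,x+\kappa^2J^2\psi(x).$$
We iterate this inequality. The remainder $\kappa^{2n}J^{2n}\psi$ tends to zero by the estimate in (4), and we obtain
$$0<\psi(x)\le\sum_{n\ge0}\kappa^{2n}\Bigl(\psi(0)\frac{x^{2n}}{[2n]!}+D\psi(0)\frac{x^{2n+1}}{[2n+1]!}\Bigr)\le Ce_q(\kappa|x|).$$
Proposition 1 gives $R(\psi)\le\kappa<R$, which is a contradiction.

*Case 3: $\phi>0$ and $R=0$.* Here $I=(-\infty,0]$. For $s>0$ put
$$M(s)=\max\{\phi(ys,-s^2):1\le|y|\le q^2\}.$$
With $\beta=1/(q(q-1)y^2)$, equations (1) and (8) give
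$$\phi(ys,-qs^2)+\beta\phi(q^2ys,-s^2)+q\beta\phi(ys,-s^2)=\phi(ys,-s^2)+(1+q)\beta\phi(qys,-s^2).$$
All terms are positive. We use this identity first for $1\le|y|\le q$ and then for $q\le|y|\le q^2$. The second term on the left then shows that $\phi(ys,-s^2)\le CM(s)$ for $1\le|y|\le q^4$. Next, the first term shows that $\phi(ys,-qs^2)\le CM(s)$ for $1\le|y|\le q^3$.

Hence $M(\sqrt q\,s)\le CM(s)$, with $C$ independent of $s$. It follows that $M(s)=O(s^d)$ as $s\to\infty$ for some integer $d\ge0$.

For each $y\in[1,q^2]$, the entire function
$$s\mapsto\phi(ys,-s^2)=\sum_n\frac{\mu_n}{[n]!}H_n(y,-1)\,s^n$$
has order zero and is $O(|s|^d)$ on the real axis. Divide it by $(s\pm i)^d$ and apply the Phragmén–Lindelöf principle in the two half-planes. This shows that it is a polynomial of degree at most $d$. Therefore $\mu_n=0$ for $n>d$.

So $f$ is a polynomial. Its degree $n$ is at least $2$, since $f$ is not an eigenfunction. As $s\to+\infty$, the positive functions $s^{-n}\phi(ys,-s^2)$ converge to $\mu_nH_n(y,-1)/[n]!$ for every real $y$. This limit changes sign by Proposition 4, which is the final contradiction. ∎

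The value of $T$ cannot be reduced. Take $f=\sum c_j\cosh_q(k_jx)$, with $c_j>0$ and at least two distinct $k_j\ge0$. Then
$$\phi=\sum c_j\,e_q(k_j^2t)\cosh_q(k_jx)>0\qquad\text{for }t\ge-T,$$
and $u$ is bounded and regular there. In particular, the four-wave soliton of [1], with wave numbers $\pm1,\pm10$, is regular for $t\ge-q/(100(q-1))$ and on no larger time interval.

### 6.3 Classification

**Theorem 3.** *Let $q>1$, and let $I=\mathbb R$ or $I=(-\infty,0]$. A regular solution of (11) on $\mathbb R\times I$ that is bounded near $t=0$ is either a constant or one of the static shocks $u_{k,c}$ in (15). Conversely, all of these are bounded regular solutions on $\mathbb R^2$.*

**Proof.** By Theorem 1, $u=-2D\phi/\phi$ with $\phi=U(t)f$, where $f\in\mathcal E$ is real and $f(0)=1$. Since $u$ is continuous, $D\phi/\phi$ has no real pole at any time $t\le0$ at which $\phi(\cdot,t)\not\equiv0$. Theorem 2 therefore forces $D^2f=\lambda f$ for some real $\lambda$. Then $\phi=e_q(\lambda t)f(x)$, so $u=-2Df/f$ on a dense set, and hence everywhere. Proposition 7 identifies $u$. The converse was shown in Section 6.1. ∎

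As $q\to1$ we have $\rho\to0$, so every static classical shock is recovered in the limit. Travelling and merging shocks have no counterpart that exists for all times.

For $I=(-\infty,0]$ the boundedness hypothesis cannot be omitted. Indeed,
$$\phi=\sum_{n\ge0}\frac{x^{2n}}{[2n]!}\,D_t^n\frac1{1-t}=\sum_{n\ge0}\frac{[n]!}{[2n]!}\,\frac{x^{2n}}{(1-t)(1-qt)\cdots(1-q^nt)}$$
is a positive solution of (8) for $t\le0$. It gives a regular solution of (11) with $W(0,t)=1/(1-qt)$, and this solution is not static. We do not know whether the hypothesis can be omitted for $I=\mathbb R$.

### 6.4 Multi-Shock Solitons

A multi-shock soliton is a solution $u=-2D\phi/\phi$ with
$$\phi=\sum_ja_j\,e_q(k_j^2t)\,e_q(k_jx),\tag{19}$$
where the sum is finite, the $k_j$ are distinct and real, and the $a_j$ are nonzero and real. Its type is $R=\max|k_j|$. If the $|k_j|$ are not all equal, then by Theorem 2 it has a pole at some negative time, whatever their relation to $q$.

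At large positive times the behaviour depends on the two extreme waves. Let $a_\pm$ be the amplitudes of the wave numbers $\pm R$, with the value zero for an absent wave.

**Proposition 9.** *Let (19) have at least two terms.*

*(a) If $a_+a_-\ne0$ and $\rho<a_-/a_+<1/\rho$, then $u(\cdot,t)$ has no real pole for large $t$. It converges uniformly on $\mathbb R$ to $u_{R,\,a_-/a_+}$ as $t\to+\infty$.*

*(b) If $a_+a_-=0$ or $a_-/a_+\notin[\rho,1/\rho]$, then $u(\cdot,t)$ has a real pole for every large $t$.*

**Proof.** Put $\psi=a_+e_q(Rx)+a_-e_q(-Rx)$. As $t\to+\infty$, uniformly in $x$,
$$\frac{\phi}{e_q(R^2t)}=\psi+o(1)\,e_q(R|x|),\qquad\frac{D\phi}{e_q(R^2t)}=D\psi+o(1)\,e_q(R|x|).$$
In case (a) we have $|\psi|\ge\delta e_q(R|x|)$, and the claim follows.

In case (b), $\psi$ changes sign, so $\phi(\cdot,t)$ has a real zero for large $t$. Suppose there is no real pole at arbitrarily large times. By Proposition 3 and the linear independence of the q-exponentials, $\phi=e_q(kx)P$, with $P$ as in (17), $c_0c_N\ne0$ and $N\ge1$.

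The polynomials $P(\cdot,t)/e_q(R^2t)$ converge to a polynomial of degree $N$ whose zeros are simple, real and nonzero. So $P(\cdot,t)$ has nonzero real zeros for large $t$. None of them equals $-1/((q-1)k)$, because there $P=c_0e_q(k^2t)\ne0$. The real zero of largest modulus is therefore a pole of (18), which is a contradiction. ∎

In particular, every two-wave soliton with $|k_1|\ne|k_2|$ is singular at all large positive times.

## 7 The Base q < 1

Now let $0<q<1$ and $p=1/q$. Then $e_q(z)=1/e_p(-z)$ is meromorphic, with poles on the positive axis.

Theorem 3 fails in this range. With $\omega=e^{i\pi/4}$, take
$$\phi=1+\varepsilon\operatorname{Re}\bigl[e_q(it)\,e_q(\omega x)\bigr].$$
By (2) in the base $p$, both factors are bounded and analytic for real arguments, and $e_q(it)\to0$ as $|t|\to\infty$. For small $\varepsilon\ne0$ we thus obtain a bounded regular solution on $\mathbb R^2$. It is not static, since $u(0,0)\ne0$ while $u(0,t)\to0$ as $|t|\to\infty$.

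For real wave numbers, however, the answer to the question of [1] is unchanged.

**Proposition 10.** *Let $0<q<1$. If the $|k_j|$ in (19) are not all equal, then $u$ has a real pole at some time $t>0$.*

**Proof.** Write $\phi=\sum_{i=1}^se_q(\kappa_i^2t)\psi_i(x)$, where $0\le\kappa_1<\dots<\kappa_s$ and $s\ge2$. With $r$ and $\Theta$ formed in the base $p$,
$$\psi_i(x)=\alpha_ie_q(\kappa_ix)+\beta_ie_q(-\kappa_ix)=\frac{\alpha_i/r(\kappa_ix)+\beta_i}{e_p(\kappa_ix)}\not\equiv0.$$
Put $x_n=p^{2n}x_0$. For $\kappa_i>0$, the proof of Proposition 8 gives $r(\kappa_ix_n)\to\Theta((p-1)\kappa_ix_0)$. For $\kappa_1=0$ the numerator is a nonzero constant. So we can choose $x_0>0$ such that every numerator has a finite nonzero limit. Then $\psi_i(x_n)/\psi_1(x_n)\to0$ for $i>1$.

Let $t_*=1/((1-q)\kappa_s^2)$ be the first pole of $e_q(\kappa_s^2t)$. On a small interval $[t_*-\delta,t_*+\delta]$ the other time factors are positive and continuous. For large $n$, the function
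$$\Phi_n(t)=\frac{\phi(x_n,t)}{e_q(\kappa_s^2t)\,\psi_1(x_n)}$$
extends continuously to this interval, with $\Phi_n(t_*)=\psi_s(x_n)/\psi_1(x_n)\ne0$. At the two endpoints it converges to $e_q(\kappa_1^2t)/e_q(\kappa_s^2t)$, and these two limits have opposite signs. Hence $\phi(x_n,t_0)=0$ for some large $n$ and some $t_0\ne t_*$ in the interval.

The meromorphic function $\phi(\cdot,t_0)$ is not identically zero. Let $\xi$ be a real zero of it of least modulus. If $\xi=0$, then $D\phi/\phi$ has a pole at the origin. Otherwise $q\xi$ is not a zero, so $\phi(qx,t_0)/\phi(x,t_0)$ has a pole at $\xi$, and so does $u$. ∎
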